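\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Lp}{\mathcal{L}_{Pres}}
\DeclareMathOperator{\rk}{rk}

\title{Presburger sets and Dickson's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Cluckers' theorem that an infinite
$\emptyset$-definable set in a $Z$-group $G$ is in
$\emptyset$-definable bijection with $G^m$, where $m$ is its
dimension. Using quantifier elimination and Dickson's lemma we split
off a factor $\N$, leaving a subset of finitely many hyperplanes. One
induction on the number of variables then gives the bijection. We need
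no cell decomposition, rectilinearisation or theory of semilinear sets.
\end{abstract}

\maketitle

\section{Introduction}

In 1995 A.~Pillay asked whether a notion of dimension, perhaps
together with other invariants, classifies Presburger sets up to
definable bijection. R.~Cluckers \cite[Thm.~4]{Cluckers} showed that
for infinite sets defined without parameters the algebraic dimension
alone is enough. In this paper we give a new proof of his theorem, for
all $Z$-groups (Thm.~\ref{classification}). It rests on a splitting
theorem (Thm.~\ref{splitting}): apart from finitely many points, a
Presburger subset of $\Z^n$ is a disjoint union of rays whose starting
points lie on finitely many hyperplanes. The set of starting points
embeds definably in $\Z^{n-1}$ when it is infinite, so we can repeat.

The earlier proofs known to us first cut the set into affine copies of
$\N^l$, for various $l$, and then glue these together. In
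\cite{Cluckers} the cutting takes two theorems: a cell decomposition,
proved by induction with compactness and Skolem functions, and a
rectilinearisation, proved by a double induction. The gluing is one
more induction. F.~Pakhomov and A.~Zapryagaev \cite[\S3.1]{PZ}, working
in $(\N,+)$, obtain the pieces by quoting the theorem of Ginsburg and
Spanier \cite{GS} that Presburger sets are semilinear, and the theorem
of Ito \cite{Ito}, also due to Eilenberg and Sch\"utzenberger
\cite{ES}, that semilinear sets can be cut in this way. Sets defined
with parameters need further invariants and are classified in
\cite{CH}.

The ingredients of our argument are classical. The partition with which
we start is the usual reading of quantifier elimination (see
e.g.~\cite{Woods}). Subtracting a fixed vector as often as possible is
an old device: to the best of our recollection it is applied to linear
systems over $\N$ in \cite{ES}, and it is used for counting in
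\cite[Lemma~10]{DIV}. The bijections of Lemma~\ref{bijections} are
variants of those in \cite{Cluckers}. The simplification comes from
applying this device directly to a quantifier-free formula, and from
collecting all starting points into a single set in one variable less.
No normal form is then needed, and we never glue infinite pieces of
different dimensions.

In Section~\ref{section dimension} we verify the two standard
properties of dimension that we use, so that quantifier elimination is
the only result on Presburger arithmetic taken without proof.

\subsection{Terminology and notation}
A \emph{$Z$-group} is a structure $G$ elementarily equivalent to $\Z$
in the language
$\Lp=\langle +,\leq,\{\equiv\ (\mathrm{mod}\ q)\}_{q>0},0,1\rangle$. We
identify $\Z$ with $\Z\cdot1\subset G$ and put $\N=\{0,1,2,\ldots\}$.
\emph{Definable} means $\Lp$-definable without parameters; in $\Z$ this
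is no restriction, since every integer is definable. We write
$X\cong Y$ if there is a definable bijection from $X$ onto $Y$. Affine
functions have integer coefficients unless we say otherwise. A
\emph{hyperplane} is the zero set in $\Z^n$ of a nonconstant affine
function.

We use Presburger's quantifier elimination \cite{Presburger},
\cite[\S3.1]{Marker} in the following form. Every $\Lp$-formula
$\varphi(x)$ is equivalent, in all $Z$-groups, to a Boolean combination
of inequalities $f(x)\geq0$ and congruences $f(x)\equiv0\pmod q$, where
the functions $f$ are affine and $q\geq1$ is one integer depending on
$\varphi$.

\section{Splitting Theorem}

In this section we work in $\Z$. The directions of the rays are
supplied by the following well-known fact.

\begin{lemma}[Dickson \cite{Dickson}]\label{dickson}
Every infinite subset of $\N^k$ contains two distinct points $u,u'$
with $u'-u\in\N^k$.
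\end{lemma}

\begin{proof}
Every sequence in $\N$ has a nondecreasing subsequence. Take a sequence
of distinct points of the set, and pass to such a subsequence in each
of the $k$ coordinates in turn.
\end{proof}

\begin{theorem}[Splitting]\label{splitting}
Let $X\subset\Z^n$ be definable, $n\geq1$. Then there are a finite set
$F\subset X$ and a definable set $B\subset X$, contained in a finite
union of hyperplanes, such that $X\setminus F\cong B\times\N$.
\end{theorem}

\begin{proof}
By quantifier elimination there are $q\geq1$ and affine functions
$f_1,\ldots,f_k$ such that membership of $x$ in $X$ depends only on $x$
modulo $q$ and on which of the inequalities $f_i(x)\geq0$ hold. We
include the coordinate functions among the $f_i$. Since $f_i<0$ is
equivalent to $-f_i-1\geq0$, fixing these data partitions $X$ into
finitely many sets of the form
\[
P=\{x\in\Z^n\mid x\equiv c \pmod q,\ g(x)\in\N^k\},
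\]
where $c\in\Z^n$ and each component $g_i$ of $g$ is $f_i$ or $-f_i-1$.
The affine map $g$ is injective, because the coordinates are among the
$f_i$. Let $F$ be the union of the finite parts.

Let $P$ be an infinite part. Lemma~\ref{dickson}, applied to $g(P)$,
gives $a,b\in P$ such that $d=g(b)-g(a)$ is a nonzero element of
$\N^k$. Put $v=b-a$. Then $v\equiv0\pmod q$, and for $x\in P$ and
$t\in\Z$ we have $g(x+tv)=g(x)+td$. Hence
\begin{equation}\label{line}
x+tv\in P\quad\Longleftrightarrow\quad
g_i(x)+td_i\geq0\ \text{ for all } i.
\end{equation}
All $d_i$ are nonnegative and at least one is positive, so the integers
$t$ satisfying (\ref{line}) form an interval $[t_0,+\infty)$. Thus $P$
is a disjoint union of rays in the direction $v$. In other words,
\[
B_P\times\N\to P:(y,t)\mapsto y+tv,
\qquad\text{where } B_P=\{y\in P\mid y-v\notin P\},
\]
is a bijection. It is definable because $v$ is a fixed integer vector.

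If $y\in B_P$, then (\ref{line}) gives $0\leq g_i(y)<d_i$ for some $i$,
and this $g_i$ is nonconstant because $d_i>0$. So $B_P$ is covered by
the finitely many hyperplanes $g_i=j$ with $1\leq i\leq k$ and
$0\leq j<d_i$. The sets $B_P$ are disjoint, and we let $B$ be their
union.
\end{proof}

\section{Dimension of Presburger sets}\label{section dimension}

We recall the dimension used in \cite[Def.~3]{Cluckers}, for sets
defined without parameters. Here $G$ is any $Z$-group.

\begin{definition}
For a tuple $a$ in an elementary extension of $G$, let $\rk(a)$ be the
size of a maximal algebraically independent set of coordinates of $a$,
in the model-theoretic sense. If $X\subset G^n$ is nonempty and defined
by $\varphi(x)$, then $\dim X$ is the largest value of $\rk(a)$, where
$a$ runs over the solutions of $\varphi$ in elementary extensions of
$G$.
\end{definition}

\begin{proposition}\label{dimension}
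Definable bijections preserve dimension, and $\dim G^m=m$.
\end{proposition}

\begin{proof}
Let $\bar G$ be an elementary extension of $G$, and let $V$ be the
$\Q$-vector space $(\bar G\otimes\Q)/\Q\cdot1$. We claim that
$b\in\bar G$ is algebraic over a tuple $a$ if and only if, in $V$, it
lies in the span of the coordinates of $a$. If it lies in this span,
then it is the only solution of an equation $ey=f(a)$, with $e\geq1$ an
integer and $f$ affine. Suppose it does not. Write any formula
$\psi(a,y)$ satisfied by $b$ in terms of inequalities $f(a,y)\geq0$ and
congruences modulo $q$. Whenever $y$ occurs in $f$ we have
$f(a,b)\notin\Z$, so adding an integer to $b$ does not change the sign
of $f(a,b)$. Hence all elements of $b+q\Z$ satisfy $\psi(a,y)$, and $b$
is not algebraic over $a$.

By the claim, $\rk(a)$ is the dimension of the span of $a$ in $V$. A
tuple and its image under a definable bijection are algebraic over each
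other, so they have the same span. This proves the first statement.
Since $\Z^m$ is not a finite union of hyperplanes, compactness gives an
$m$-tuple in some $\bar G$ at which no nonconstant affine function
vanishes. This tuple has rank $m$, so $\dim G^m=m$.
\end{proof}

\section{Classification up to definable bijection}

We first classify the infinite definable sets in $\Z$, using
Theorem~\ref{splitting} and three elementary bijections. The result
then transfers to every $Z$-group.

\begin{lemma}\label{bijections}
In the structure $\Z$ the following hold.
\begin{enumerate}
\item[(i)] $\Z\cong\N$.
\item[(ii)] $\{0,\ldots,r-1\}\times\N\cong\N$ and
$\{0,\ldots,r-1\}\times\Z\cong\Z$ for $r\geq1$.
\item[(iii)] If $F\subset X$ is finite and $X\setminus F\cong\N^m$ with
$m\geq1$, then $X\cong\N^m$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), send $x$ to $2x$ if $x\geq0$ and to $-2x-1$ otherwise. For
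(ii), use $(j,t)\mapsto j+rt$. For (iii), move each point
$(t,0,\ldots,0)$ of $\N^m$ to $(t+|F|,0,\ldots,0)$, fix the other
points, and send $F$ to the $|F|$ places left free.
\end{proof}

\begin{proposition}\label{standard}
If $X\subset\Z^n$ is definable and infinite, then $X\cong\N^m$ for some
$m\geq1$.
\end{proposition}

\begin{proof}[Proof by induction on $n$]
Take $F$ and $B$ as in Theorem~\ref{splitting}; the set $B$ is nonempty
because $X$ is infinite. By Lemma~\ref{bijections}(iii) it is enough to
prove the statement for $B\times\N$. If $B$ is finite, then
$B\times\N\cong\N$ by Lemma~\ref{bijections}(ii). This covers $n=1$,
where a hyperplane has at most one point.

Now let $B$ be infinite, so that $n\geq2$, and let
$E_0,\ldots,E_{r-1}$ be hyperplanes covering $B$. Deleting a coordinate
that occurs in the equation of $E_j$ gives an injection
$p_j:E_j\to\Z^{n-1}$. Send $y\in B$ to $(j,p_j(y))$, where $j$ is least
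with $y\in E_j$. This is a definable injection
\[
B\to\{0,\ldots,r-1\}\times\Z^{n-1}\cong\Z^{n-1},
\]
the last bijection coming from Lemma~\ref{bijections}(ii). The
induction hypothesis, applied to its image, gives $B\cong\N^l$ for some
$l\geq1$. Hence $B\times\N\cong\N^{l+1}$.
\end{proof}

\begin{theorem}[Classification; Cluckers]\label{classification}
Let $G$ be a $Z$-group. Every $\emptyset$-definable set $X\subset G^n$
of dimension $m>0$ is in $\emptyset$-definable bijection with $G^m$.
Two infinite $\emptyset$-definable sets are in $\emptyset$-definable
bijection if and only if they have the same dimension.
\end{theorem}

\begin{proof}
A set of positive dimension is infinite, since the points of a finite
definable set have rank $0$. So let $X$ be any infinite set defined in
$G$ by a formula $\varphi(x)$. As $G\equiv\Z$, the set $\varphi(\Z)$ is
also infinite. By Proposition~\ref{standard} and
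Lemma~\ref{bijections}(i), some formula $\theta(x,y)$ defines a
bijection $\varphi(\Z)\to\Z^l$ with $l\geq1$. This property of $\theta$
is expressed by a sentence, so $\theta$ also defines a bijection
$X\to G^l$. By Proposition~\ref{dimension}, $l=\dim X$. This proves the
first statement, and shows that infinite definable sets of equal
dimension are in definable bijection. The converse is part of
Proposition~\ref{dimension}.
\end{proof}

\begin{remark}
The decomposition on which the earlier proofs rely also follows from
our argument: every definable $X\subset\Z^n$ is a finite disjoint union
of sets $h(\N^l)$, with $l\geq0$ and $h$ affine and injective on
$\N^l$. This is clear for finite sets. For an infinite part $P$ in the
proof of Theorem~\ref{splitting}, partition $B_P$ according to the
first hyperplane $E_j$ containing each point. Each $p_j$ has an affine
inverse over $\Q$, so by induction on $n$ the set $B_P$ is such a
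union; the maps $h$ have integer coefficients because they take integer
values on $\N^l$. The maps $(u,t)\mapsto h(u)+tv$ then decompose $P$.
\end{remark}

\end{document}
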